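\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title[Three nonunit squares]{A short proof of the theorem on sums of three nonunit squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Lee, and Oh proved, under the Generalized Riemann Hypothesis (GRH), that exactly twenty sums of three squares cannot be written as sums of three squares different from one. For integers congruent to $0$ or $\pm1$ modulo $5$, their result is unconditional. In this article, we give short proofs of both statements. The proofs use no cusp forms, no elliptic curves, and no computer, and the GRH is needed only for the sign of quadratic Dirichlet $L$-functions at $s=1/2$.
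\end{abstract}

\maketitle

\section{Introduction}

By Legendre's theorem, the set $\mathcal S_3$ of positive integers of the form $x^2+y^2+z^2$ consists of those which are not of the form $4^a(8b+7)$. The problem becomes much harder when a single value is forbidden for the squares. If that value is $0$, then only finitely many square-free integers are lost, as was shown by Grosswald, Calloway, and Calloway \cite{gcc} in 1959.

In 2019, Kim, Lee, and Oh \cite{klo} considered the forbidden value $1$, which arises from sums of nonzero polygonal numbers. Following them, we write $\mathcal S_3^{\mathbf 1}$ for the set of {\it sums of three nonunit squares}, that is, of positive integers $x^2+y^2+z^2$ with $x,y,z\in\z-\{\pm1\}$. We call the integers in $\mathcal S_3-\mathcal S_3^{\mathbf 1}$ {\it exceptional}, and we put
$$
\mathcal E=\{1,2,3,5,6,10,11,14,19,21,26,30,35,37,42,46,51,91,163,235\}.
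$$
They proved unconditionally that there are only finitely many exceptional integers, and that those congruent to $0$ or $\pm1$ modulo $5$ belong to $\mathcal E$. Under the GRH, they obtained
\begin{equation}\label{main}
\mathcal S_3-\mathcal S_3^{\mathbf 1}=\mathcal E.
\end{equation}
In their proof, the classes $0$, $1$, and $-1$ modulo $5$ are treated separately, and the class $1$ requires a computation of integral points on elliptic curves. For the classes $\pm2$, they use a genus of ternary forms, the Shimura lift, Waldspurger's theorem, Chandee's explicit bounds for $L$-values, and a computer search reaching $3.783\times10^7$. The GRH is assumed both for Dirichlet $L$-functions and for the quadratic twists of an elliptic curve.

In this article, we prove these three assertions more simply. As in \cite{klo}, we use the known list of integers that are sums of three squares in essentially one way. The task is to show that $26$ and $51$ are the only exceptional integers with more than one representation. In Section 2, we do this for the classes $0,\pm1$ modulo $5$ together, by an elementary argument. In Section 3, we treat the classes $\pm 2$ by counting. An exceptional integer $n$ satisfies $r_3(n)\le 6r_2(n-1)$, which is used in \cite{klo} only for the ineffective finiteness statement. Our main observation is that in the two remaining classes $5$ does not divide $n-1$, so that $r_2(n-1)$ is very small. Even a class number bound of order $n^{1/4}\log n$ then leaves just twenty candidates, all less than $2500$. It is well known that a bound of this order follows from $L(1/2,\chi)\ge0$ by a method going back to Hecke (see Chapter 22 of \cite{ik}, and also \cite{y}). We prove the explicit version that we need in a few lines. The results of \cite{klo} on the two individual ternary forms, and their corollary on heptagonal numbers, are neither used nor recovered here.

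We now fix the notation. The number of vectors $(x_1,\dots,x_k)\in\z^k$ with $x_1^2+\dots+x_k^2=n$ is denoted by $r_k(n)$. Two such representations are {\it essentially the same} if they differ only in order and signs. The number of positive divisors of $N$ is $\tau(N)$, and $N^*$ is the largest divisor of $N$ all of whose prime factors are congruent to $1$ modulo $4$. If a positive integer $N$ is a sum of two squares, then
\begin{equation}\label{two}
r_2(N)=4\tau(N^*).
\end{equation}
For a square-free integer $n>3$ in $\mathcal S_3$, we put $D=n$ if $n\equiv3\Mod 8$, and $D=4n$ otherwise. Let $h$ be the class number of the fundamental discriminant $-D$, and let $\chi=\left(\frac{-D}{\cdot}\right)$. Gauss's theorem states that
\begin{equation}\label{gauss}
r_3(n)=\begin{cases}24h&\text{if } n\equiv3\Mod8,\\ 12h&\text{otherwise.}\end{cases}
\end{equation}
For these two classical formulas, see \cite{g}.

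\section{Exceptional integers congruent to $0$ or $\pm1$ modulo $5$}

Everything in this section is unconditional. Note first that {\it an exceptional integer is square-free}. Indeed, if $k^2n\in\mathcal S_3$ with $k\ge2$, then $n\in\mathcal S_3$ by Legendre's theorem, and hence $k^2n$ is a sum of three squares of multiples of $k$.

The following list is due to Bateman and Grosswald \cite{bg}, and its completeness follows from Arno's work \cite{a} (see also Section 3 of \cite{bp}).

\begin{thm}[Bateman--Grosswald, Arno]\label{unique}
A positive integer not divisible by $4$ is a sum of three squares in essentially one way if and only if it is one of
\begin{gather*}
1,2,3,5,6,10,11,14,19,21,30,35,37,42,46,91,163,235,\\
13,22,43,58,67,70,78,93,115,133,142,190,253,403,427.
\end{gather*}
\end{thm}

\begin{cor}\label{reduction}
Every integer in $\mathcal E$ is exceptional. If $n\notin\mathcal E$ is exceptional, then $n-1$ has two essentially different representations as a sum of two squares.
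\end{cor}

\begin{proof}
An integer $n$ in Theorem \ref{unique} is exceptional if and only if $n-1$ is a sum of two squares, and this holds exactly for the first row, which is $\mathcal E-\{26,51\}$. The representations of $26$ are essentially $(0,1,5)$ and $(1,3,4)$, and those of $51$ are $(1,1,7)$ and $(1,5,5)$. Any other exceptional integer has two essentially different representations, and we may delete a coordinate $\pm1$ from each of them.
\end{proof}

We say that a representation $a^2+b^2$ is {\it $5$-primitive} if $a$ and $b$ are not both divisible by $5$. The identity and the remark on differences of squares in the next proof also occur in Section 2 of \cite{klo}.

\begin{lem}\label{five}
Let $n\equiv0,\pm1\Mod5$ be exceptional. Then every $5$-primitive representation $n-1=a^2+b^2$ has a term equal to $1$, $4$, or $9$, and there is essentially at most one such representation.
\end{lem}

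\begin{proof}
If neither $a$ nor $b$ were congruent to $\pm2$ modulo $5$, then $n-1$ would be congruent to $1$ or $2$ modulo $5$. Hence we may assume that $a=5k+2$, and then
$$
n=1+(5k+2)^2+b^2=(4k+1)^2+(3k+2)^2+b^2.
$$
One of the last three squares is $1$. Therefore $k\in\{0,-1\}$ or $b^2=1$, which proves the first assertion. Suppose that $c^2+x^2=d^2+y^2$ with $1\le c<d\le3$. Then $x^2-y^2=d^2-c^2$ is $3$, $5$, or $8$. Each of these is a difference of two squares in only one way, so that $x^2=d^2$ and $y^2=c^2$. This proves the second assertion.
\end{proof}

The following lemma is a special case of a theorem of St{\o}rmer \cite{st}. We include the usual proof.

\begin{lem}\label{pell}
If $y^2+1=5^f$ or $2\cdot5^f$ for integers $y>0$ and $f\ge2$, then $y=7$.
\end{lem}

\begin{proof}
Since $y^2+1$ is not a square, we have $y^2+1=dw^2$, where $d\in\{5,10,50\}$ and $w$ is a power of $5$. Write $d=u^2+1$ with $u\in\{2,3,7\}$. Then $u+\sqrt d$ is the fundamental unit of $\z[\sqrt d]$, so $y+w\sqrt d=(u+\sqrt d)^j$ for some $j\ge1$, and $w\equiv ju^{j-1}\Mod 5$. If $w>1$, then $5\mid j$, and hence $w$ is divisible by $5u^4+10u^2d+d^2$, the coefficient of $\sqrt d$ in $(u+\sqrt d)^5$. This number exceeds $5$ and is not divisible by $25$, so it cannot divide a power of $5$. Thus $w=1$, and $f\ge2$ forces $d=50$.
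\end{proof}

\begin{thm}\label{easy}
Every exceptional integer $n\equiv0,\pm1\Mod5$ belongs to $\mathcal E$.
\end{thm}

\begin{proof}
Suppose that $n\notin\mathcal E$. By Corollary \ref{reduction} and Lemma \ref{five}, some representation of $n-1$ is not $5$-primitive. Hence $n-1=5^fN$, where $f\ge2$, $5\nmid N$, and $N$ is a sum of two squares. As $\beta$ runs over the Gaussian integers of norm $N$, the numbers $(2\pm i)^f\beta$ give $2r_2(N)>0$ distinct $5$-primitive representations of $n-1$. Lemma \ref{five} now has two consequences. One is that
$$
n=1+c^2+x^2\quad\text{for some integers $c$ and $x$ with } 1\le|c|\le3.
$$
The other is that $2r_2(N)\le8$, so that $N^*=1$ by \eqref{two}.

First, assume that $c$ and $x$ are not both divisible by $3$. We may choose their signs so that $3\mid 1+c+x$. Reflecting $(1,c,x)$ in the plane orthogonal to $(1,1,1)$, we obtain the integral representation
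$$
n=\left(\frac{1-2c-2x}3\right)^2+\left(\frac{c-2-2x}3\right)^2+\left(\frac{x-2-2c}3\right)^2.
$$
Each numerator has absolute value at least $|x|-8$, and one of them is $\pm3$. Hence $|x|\le11$ and $n\le131$. Since $25\mid n-1$ and $n\notin\mathcal E$, we have $n=76$, $101$, or $126$. However, $76$ and $126$ are not square-free, and $101=2^2+4^2+9^2$.

Next, assume that $|c|=3$ and $|x|=3y$ for an integer $y$. Then $n-1=9(y^2+1)$. The integer $y^2+1$ is not divisible by $4$, and its odd prime factors are congruent to $1$ modulo $4$. Since $N^*=1$, it equals $5^f$ or $2\cdot5^f$. By Lemma \ref{pell}, we have $n=451=9^2+9^2+17^2$, which is again a contradiction.
\end{proof}

We close this section with the counting argument of Theorem 2.10 of \cite{klo}. In any representation of an exceptional integer $n>1$, one of the three coordinates takes one of the two values $\pm1$. Hence, by \eqref{two},
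\begin{equation}\label{upper}
r_3(n)\le6r_2(n-1)=24\tau(m),\quad\text{where } m=(n-1)^*.
\end{equation}

\begin{thm}\label{finite}
There are only finitely many exceptional integers.
\end{thm}

\begin{proof}
For any $\epsilon>0$, we have $\tau(m)\ll_\epsilon n^\epsilon$, whereas $h\gg_\epsilon n^{1/2-\epsilon}$ by Siegel's theorem \cite{si}. Thus \eqref{gauss} and \eqref{upper} are incompatible for large $n$.
\end{proof}

\section{Exceptional integers congruent to $\pm2$ modulo $5$}

If $L(s,\chi)$ has no zero in the interval $(1/2,1)$, then $L(1/2,\chi)\ge0$, because $L(1,\chi)>0$. This is the only consequence of the GRH that we use. Define
$$
\phi(z)=z\log z-z+1\qquad(z\ge1).
$$
The function $\phi$ is increasing and convex, and $\phi(z)/z$ is also increasing.

\begin{lem}\label{hecke}
Let $n>3$ be a square-free integer in $\mathcal S_3$. Put $z=(n/4)^{1/4}$ if $n\equiv3\Mod8$, and $z=(n/2)^{1/4}$ otherwise. If $L(1/2,\chi)\ge0$, then
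$$
r_3(n)\ge24\phi(z).
$$
\end{lem}

\begin{proof}
For each of the $h$ reduced forms $Q=ax^2+bxy+cy^2$ of discriminant $-D$, put
$\theta_Q(t)=\sum_{x,y\in\z}e^{-2\pi tQ(x,y)/\sqrt D}$. Hecke's integral formula for the zeta function of $\mathbb Q(\sqrt{-D})$ (see Chapter 22 of \cite{ik}) states that, for $s\ne0,1$,
$$
2\Big(\frac{\sqrt D}{2\pi}\Big)^s\Gamma(s)\zeta(s)L(s,\chi)=\frac h{s(s-1)}+\sum_Q\int_1^\infty(\theta_Q(t)-1)(t^{s-1}+t^{-s})\,dt.
$$
Since $\zeta(1/2)<0$, the left hand side is at most $0$ at $s=1/2$. Therefore
\begin{equation}\label{central}
h\ge\sum_QI_Q,\quad\text{where } I_Q=\frac12\int_1^\infty(\theta_Q(t)-1)\frac{dt}{\sqrt t}>0.
\end{equation}
Put $z_Q=(\sqrt D/(2a))^{1/2}$. Keeping only the terms with $y=0$ and applying Poisson summation, we have
$$
\theta_Q(t)\ge\sum_{x\in\z}e^{-\pi tx^2/z_Q^2}=\frac{z_Q}{\sqrt t}\sum_{x\in\z}e^{-\pi z_Q^2x^2/t}\ge\frac{z_Q}{\sqrt t}.
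$$
Hence, whenever $z_Q\ge1$,
$$
I_Q\ge\frac12\int_1^{z_Q^2}\Big(\frac{z_Q}{\sqrt t}-1\Big)\frac{dt}{\sqrt t}=\phi(z_Q).
$$

If $n\equiv3\Mod8$, then the principal form has $z_Q=z$, and \eqref{central} gives $h\ge\phi(z)$. Otherwise, we use both $x^2+ny^2$ and the reduced form $2x^2+\frac n2y^2$ or $2x^2+2xy+\frac{n+1}2y^2$, according as $n$ is even or odd. Their values of $z_Q$ are $2^{1/4}z$ and $2^{-1/4}z$. Both exceed $1$, and their mean is at least $z$, so that $h\ge2\phi(z)$ by convexity. In either case, the lemma follows from \eqref{gauss}.
\end{proof}

\begin{thm}\label{hard}
Let $n\equiv\pm2\Mod5$ be an exceptional integer greater than $3$. If $L(1/2,\chi)\ge0$, then $n\in\mathcal E$.
\end{thm}

\begin{proof}
Suppose that $n\notin\mathcal E$. Let $m=(n-1)^*$, and let $z$ be as in Lemma \ref{hecke}. Since $5\nmid n-1$, every prime factor of $m$ is at least $13$. If $m$ were $1$ or a prime, then a Gaussian integer of norm $n-1$ would be unique up to units and conjugation, contrary to Corollary \ref{reduction}. Hence $m$ is composite. Moreover, we have
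\begin{equation}\label{key}
\phi(z)\le\tau(m)\qquad\text{and}\qquad m<2z^4.
\end{equation}
The first inequality follows from \eqref{upper} and Lemma \ref{hecke}. The second holds because $m\le n-1$, and $m\le(n-1)/2$ when $n$ is odd.

We claim that $z<5$. For any integer $e\ge0$, we have $e+1\le2\cdot13^{(e-1)/4}$, and $e+1\le2^e\le p^{e/4}$ if $p\ge17$. Therefore
\begin{equation}\label{tau}
\tau(m)\le2(m/13)^{1/4}<1.3z.
\end{equation}
Since $\phi(9)/9=1.308\ldots$, it follows that $z<9$ and $m<2\cdot9^4<13^4$. Thus $m$ is a product of two or three primes, and $\tau(m)\in\{3,4,6,8\}$. The last two values contradict \eqref{key}:
\begin{itemize}
\item[(i)] if $\tau(m)=8$, then $m\ge13\cdot17\cdot29=6409$, so $z>7.5$ and $\phi(z)>8.6$;
\item[(ii)] if $\tau(m)=6$, then $m\ge13^2\cdot17=2873$, so $z>6.15$ and $\phi(z)>6.02$.
\end{itemize}
Hence $\phi(z)\le4<4.04<\phi(5)$, which proves the claim.

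Consequently $m<1250<13^3$, so $m$ is a product of two primes from the set $\{13,17,29,37,41,53,61,73,89\}$. That is, $m$ is one of
\begin{gather*}
169,\ 221,\ 289,\ 377,\ 481,\ 493,\ 533,\ 629,\ 689,\ 697,\\
793,\ 841,\ 901,\ 949,\ 1037,\ 1073,\ 1157,\ 1189,\ 1241.
\end{gather*}
Write $n=km+1$. Since $n-1$ is a sum of two squares, $k$ is a square or twice a square. If $n\equiv3\Mod8$, then $k\equiv2\Mod4$ and $n<2500$, so that $k=2$. Otherwise $n<1250$, so that $k\le4$. Thus $k\in\{1,2,4\}$, and $m\le289$ if $k=4$. The condition $n\equiv\pm2\Mod5$ leaves the following twenty integers:
$$
\begin{array}{r@{\,}l|r@{\,}l|r@{\,}l}
n&=m+1&n&=2m+1&n&=4m+1\\ \hline
222&=2^2+7^2+13^2&443&=7^2+13^2+15^2&677&=2^2+12^2+23^2\\
378&=3^2+12^2+15^2&963&=9^2+21^2+21^2&1157&=0^2+14^2+31^2\\
482&=4^2+5^2+21^2&987&=5^2+11^2+29^2&&\\
698&=0^2+13^2+23^2&1067&=3^2+23^2+23^2&&\\
842&=3^2+7^2+28^2&1587&=23^2+23^2+23^2&&\\
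902&=2^2+13^2+27^2&1683&=15^2+27^2+27^2&&\\
1038&=5^2+22^2+23^2&1803&=7^2+23^2+35^2&&\\
1158&=2^2+23^2+25^2&2147&=3^2+17^2+43^2&&\\
1242&=15^2+21^2+24^2&2483&=3^2+25^2+43^2&&
\end{array}
$$
None of them is exceptional, and this contradiction proves the theorem.
\end{proof}

We can now deduce \eqref{main}, which is Theorem 3.9 of \cite{klo}.

\begin{thm}\label{final}
Assume the GRH, or merely that $L(1/2,\chi)\ge0$ for every odd primitive quadratic character $\chi$. Then an integer $n\in\mathcal S_3$ is a sum of three nonunit squares if and only if $n$ is not one of
$$
1,2,3,5,6,10,11,14,19,21,26,30,35,37,42,46,51,91,163,235.
$$
If $n\equiv0,\pm1\Mod5$, then no assumption is needed.
\end{thm}

\begin{proof}
Combine Corollary \ref{reduction} with Theorems \ref{easy} and \ref{hard}.
\end{proof}

\begin{rmk}
Theorem \ref{unique} is essential only for the unconditional statement, where \cite{klo} also relies on it. Under the hypothesis of Theorem \ref{final}, it merely saves a small check. Indeed, a square-free integer $n>3$ with essentially one representation has $r_3(n)\le48$, and since $\phi(3.6)>2$, Lemma \ref{hecke} gives $n<672$.
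\end{rmk}

\begin{rmk}
The recent preprint \cite{oa} asserts that Dirichlet $L$-functions have no zeros with $\mathrm{Re}(s)>7/8$, which implies $L(7/8,\chi)\ge0$. Under this hypothesis, the proof of Lemma \ref{hecke} works at $s=7/8$, with $\phi$ replaced by the increasing convex function
$$
\psi(z)=\frac7{64}\int_1^{z^2}\Big(\frac z{\sqrt t}-1\Big)(t^{-1/8}+t^{-7/8})\,dt=\frac{z^{7/4}-7z^{1/4}+6}6.
$$
Since $\psi(z)>1.3z$ for $z\ge17$, it follows from \eqref{upper} and \eqref{tau} that an exceptional integer $n\equiv\pm2\Mod5$ is less than $334084$ if $n\equiv3\Mod8$, and less than $167042$ otherwise. These ranges are covered by the computer search reported in the proof of Theorem 3.2 of \cite{klo}. Granting that search and \cite{oa}, neither of which we have verified, \eqref{main} holds unconditionally. Nothing else in this article depends on this remark.
\end{rmk}

The results of \cite{klo} on sums of three nonzero triangular, generalized pentagonal, and generalized octagonal numbers use the GRH only through \eqref{main}. Hence they remain valid under our weaker hypothesis. We record the first of them.

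\begin{cor}
Under the hypothesis of Theorem \ref{final}, the positive integers that are not sums of three nonzero triangular numbers are $1,2,4,6,11,20$, and $29$.
\end{cor}

\begin{proof}
The integer $8n+3$ lies in $\mathcal S_3$, and all coordinates of its representations are odd. Since $(2x+1)^2=8\cdot\frac{x(x+1)}2+1$, the integers in question are those $n\geq 1$ for which $8n+3\in\mathcal E$.
\end{proof}

\end{document}
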